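\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\s}[1]{\textup{\textsf{#1}}}
\newcommand{\st}{\textup{st}}
\newcommand{\EPA}{\s{E-PA}^{\omega}}
\newcommand{\EPRA}{\s{E-PRA}^{\omega}}
\newcommand{\AC}{\s{QF-AC}}
\newcommand{\PF}{\s{PF-TP}_{\forall}}
\newcommand{\HAC}{\s{HAC}_{\textup{int}}}
\newcommand{\B}{\s{B}}
\newcommand{\TA}{\Pi^0_1\s{-TRANS}}
\newcommand{\TB}{\Pi^1_1\s{-TRANS}}
\newcommand{\DC}[1]{\Sigma^1_{#1}\s{-DC}}
\newcommand{\FIVE}{\Pi^1_1\s{-CA}_0}
\newcommand{\ZDC}{\s{Z}_2+\s{DC}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}

\begin{document}
\title{Extensionality, choice, and Transfer for all sentences}
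\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feferman's conservation theorems for arithmetic in all finite types allow quantifier-free choice at every type, but not the axiom of extensionality. We prove that they remain true when both are present. For the systems based on Peano arithmetic we determine the second-order theorems exactly. As an application, we show that \emph{Transfer} for all sentences can be added to nonstandard arithmetic at no cost in strength. This yields one weak base theory for the Reverse Mathematics of Nonstandard Analysis and answers questions of van den Berg and Sanders.
\end{abstract}
\maketitle

\section{Introduction}
Nelson's axioms for Nonstandard Analysis (\cite{Ne}) were adapted to arithmetic in all finite types in \cite{BBS}. The resulting systems lack \emph{Transfer}, and Avigad has asked how much of this axiom a weak system can bear (\cite{Av}). Van den Berg and Sanders showed in \cite{BS} that one can conservatively add
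\begin{equation}\tag{$\PF$}
(\forall^{\st}x)\varphi(x)\to(\forall x)\varphi(x)
\end{equation}
for internal $\varphi$ with no further free variables. They based a Reverse Mathematics of Nonstandard Analysis on this schema. It moves a single block of quantifiers, whereas one would like to have
\begin{equation}\tag{\s{FT}}
\varphi\leftrightarrow\varphi^{\st}\quad\text{for every internal sentence }\varphi.
\end{equation}
In \cite{BS}, instances of \s{FT} and related equivalences are proved one at a time. Several require strong base theories, which the authors expected to be unavoidable.

\medskip

We show in Section \ref{ft} that \s{FT} is equivalent to $\AC$, the axiom of quantifier-free choice in all finite types. This leads to an older problem. Feferman determined the strength of $\AC$ together with his operators $(\mu^2)$ and $(\mu_1)$, in systems without the axiom of extensionality (\cite{Fe,AF}). Higher-order Reverse Mathematics does assume extensionality, and the known method for eliminating it handles choice only at low types. Our main result, proved in Section \ref{main}, removes this restriction. With full extensionality and full $\AC$, we obtain the following.
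\[
\begin{array}{lll}
\text{System} & \text{has the same theorems as} & \text{in the class}\\ \hline
\EPRA+\AC+(\mu^2) & \s{ACA}_0 & \Pi^1_2\\
\EPRA+\AC+(\mu_1) & \FIVE & \Pi^1_3\\
\EPRA+\AC+(\exists^3) & \ZDC & \text{second-order}\\
\EPA+\AC+(\mu^2) & \DC1 & \text{second-order}\\
\EPA+\AC+(\mu_1) & \DC2 & \text{second-order}
\end{array}
\]
In particular, the first system is conservative over Peano arithmetic. We also prove a term extraction theorem for it, with an optimal bound on the type of the input.

\medskip

In Section \ref{nsa}, we apply these results to Nonstandard Analysis. A single base theory, of the strength of $\s{RCA}_0$, proves \s{FT} and standard extensionality. It also proves a general theorem that matches external statements with internal ones. The main result then gives the strength of the fragments of \emph{Transfer} over this base theory, and shows that they stay distinct.

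\section{Preliminaries}
\subsection{Finite types and nonstandard arithmetic}
The system $\EPA$ is Peano arithmetic in all finite types (\cite[\S3.3]{Ko}). Its subsystem $\EPRA$ has only the recursor of type $0$ and quantifier-free induction (\cite{KoH}). Equality at higher types is defined pointwise, and both systems contain
\begin{equation}\tag{\s{E}}
x=_{\sigma}y\to\Phi(x)=_{\tau}\Phi(y)
\end{equation}
for all types. The schema $\AC$ consists of the following, for all $\sigma,\tau$ and all quantifier-free $A_0$ with arbitrary parameters:
\begin{equation}\tag{$\AC^{\sigma,\tau}$}
(\forall x^{\sigma})(\exists y^{\tau})A_0(x,y)\to(\exists Y)(\forall x)A_0(x,Y(x)).
\end{equation}
The pure type $m+1$ is $m\to0$. We use the usual codings by closed terms (\cite[\S1.8]{Tr}). Thus every type is a retract of all sufficiently high pure types, variables may stand for tuples, and finite sequences are available at each type. A formula is \emph{arithmetical} if it has only number quantifiers.

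Call $g^1$ a \emph{path for} $f^1$ if $(\forall i)(f(\overline{g}i)=0)$. We consider three axioms.
\begin{itemize}
\item $(\mu^2)$: there is $\mu^2$ such that $\mu(f)$ is a zero of $f^1$ whenever $f$ has a zero.
\item $(\mu_1)$: there is $\mu_1^{1\to1}$ such that $\mu_1(f)$ is a path for $f$ whenever $f$ has a path.
\item $(\exists^3)$: there is a functional which decides whether $Y^2$ has a zero.
\end{itemize}
Given $\mu$, every arithmetical formula is equivalent to a quantifier-free one. Subsystems of second-order arithmetic are as in \cite{Si}. The system $\DC{k}$ includes induction for all formulas, and \s{DC} is dependent choice for all second-order formulas.

\medskip

Next, we add a predicate `st' at each type. Formulas without it are \emph{internal}, and $\varphi^{\st}$ is $\varphi$ with its quantifiers restricted to standard objects. The basic axioms say that closed terms are standard, that `st' respects equality and application, and that numbers below a standard number are standard. For internal $\varphi$, and with $w$ and $Y(x)$ denoting finite sequences, we also have
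\begin{gather}
(\forall^{\st}w)(\exists x)(\forall y\in w)\varphi(x,y)\to(\exists x)(\forall^{\st}y)\varphi(x,y),\tag{\s{I}}\\
(\forall^{\st}x)(\exists^{\st}y)\varphi(x,y)\to(\exists^{\st}Y)(\forall^{\st}x)(\exists y\in Y(x))\varphi(x,y).\tag{$\HAC$}
\end{gather}

\begin{defi}
The system $\B_0$ is $\EPRA+\AC^{1,0}$ with the basic axioms, \s{I}, $\HAC$, and $\PF$. We put $\B:=\B_0+\AC$. The system $\B^+$ is $\B$ with $\EPA$ in place of $\EPRA$, and with induction over the standard numbers for all formulas.
\end{defi}
Thus $\B_0$ is the base theory of \cite{BS}, with primitive recursive instead of elementary arithmetic. We need the following result from that paper.

\begin{thm}[{\cite[Theorem 3.3 and Corollary 3.7]{BS}}]\label{bs}
Let $\Delta$ be a set of internal sentences. Then $\B+\Delta$ is conservative over $\EPRA+\AC+\Delta$, and $\B^++\Delta$ is conservative over $\EPA+\AC+\Delta$.
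\end{thm}

\subsection{The problem of extensionality}
Feferman's theorems are proved by functional interpretation (\cite[\S8]{AF}). Howard showed that the latter does not interpret (\s{E}) by terms of G\"odel's $T$ (see the appendix of \cite{Tr}). One therefore first removes (\s{E}) by Luckhardt's relativisation (\cite{Lu}), which preserves $\AC^{0,1}$ and $\AC^{1,0}$. At higher types the relativisation adds a premise to the choice axiom, so that it is no longer quantifier-free.

This is why the conservation theorem in \cite[Theorem 2.2]{SY} had to be corrected by restricting choice to $\AC^{0,1}$, as recorded in \cite[Remark 4.6]{BS}. Hunter's term models (\cite{Hu}) also give conservation results with restricted choice. Normann and Sanders use Gandy selection to build models of countable choice (\cite{NSU}), and they study $\AC^{\sigma,1}$ in \cite{NSC}. We know of no earlier conservation theorem that combines $(\mu^2)$, (\s{E}), and full $\AC$.

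\medskip

Without $(\mu^2)$ the solution is classical: the effective operations satisfy both (\s{E}) and $\AC$, because they are continuous and have enumerable dense subsets (\cite[\S2.6]{Tr}). We obtain a substitute for continuity that is compatible with $(\mu^2)$. The argument adapts the reasoning of Kreisel, Lacombe, and Shoenfield (\cite{KLS}) and of Grilliot (\cite{Gr}), and the standard lifting of approximations through the types (\cite{LN}). The resulting property is akin to being countably based in Hartley's sense (\cite{Ha}). Our use of recursive saturation goes back to Barwise and Schlipf (\cite{BaS}).

\section{Extensionality and choice}\label{main}
In this section, we prove the results in the above table. We first give a criterion for a structure of effective operations to satisfy $\AC$, and then meet it in two different ways.

\subsection{A criterion for choice}\label{crit}
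Let $\M=(N,S)$ be a model of $\s{ACA}_0$, where $S$ is a set of functions from $N$ to $N$. The numbers $N$ may be nonstandard, and $\omega$ denotes the true natural numbers. We identify numbers with constant functions.

Fix $n\in\{0,1\}$, and put $A:=N$ if $n=0$ and $A:=S$ if $n=1$. Fix also $D\in\{N,S\}$ with $A\subseteq D$. Pairs and $\M$-finite sequences of elements of $D$ are coded in $D$, with $\langle0,0\rangle=0$. For $U\subseteq D$, put $U_e:=\{x:\langle e,x\rangle\in U\}$.

\begin{defi}
A \emph{computation class} is a class $\Gamma$ of relations on $D$, with a distinguished member $U\subseteq D$, such that the following hold.
\begin{enumerate}
\item[(G1)] $\Gamma$ contains the arithmetical relations with parameters from $D$. It is closed under changes of variables, $\wedge$, $\vee$, $\exists$ over $D$, and $\forall$ over $A$.
\item[(G2)] For each binary $R\in\Gamma$ there is a total $s:D\to D$, with graph in $\Gamma$, such that $R(a,x)\leftrightarrow x\in U_{s(a)}$.
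\item[(G3)] Every total function from $N$ to $N$ with graph in $\Gamma$ belongs to $S$.
\end{enumerate}
\end{defi}
Note that
\begin{equation}\label{diag}
D\setminus U\notin\Gamma,
\end{equation}
as otherwise $\{x:x\notin U_x\}$ would be some $U_e$.

\medskip

We define sets $C_\sigma$ whose elements have \emph{names} in $D$. Let $C_0:=N$, where each number is its own name. A binary relation $R$ \emph{computes} a map $\Phi:C_\sigma\to C_\tau$ if, for every name $a$ of any $x\in C_\sigma$, there is $b$ with $R(a,b)$, and every such $b$ names $\Phi(x)$. We say that $e$ names $\Phi$ if $U_e$ computes $\Phi$. Finally, $C_{\sigma\to\tau}$ is the set of maps that have a name. We write $\C$ for this type structure.

A map is \emph{computable} if some relation in $\Gamma$ computes it. We use this term also for partial maps, and for maps with several arguments, some of which may come from $D$. By (G2), a total computable map belongs to $\C$ after currying, and a name for it can be computed from the arguments in $D$.

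\begin{lem}\label{basic}
The structure $\C$ satisfies $\EPRA$, and $C_1\subseteq S$. If $D=S$, then $C_1=S$, and one can pass computably between a function and its names. If $U$ is definable in an expansion of $\M$ that satisfies induction for all formulas, then $\C$ satisfies $\EPA$.
\end{lem}
\begin{proof}
Extensionality holds because the elements of $\C$ are functions. Application is computable and computable maps compose, so (G2) provides the combinators. By (G3) we have $C_1\subseteq S$, which gives quantifier-free induction.

Suppose $D=S$. Evaluation is arithmetical, so a name of $f\in S$ can be computed from $f$. Conversely, $f$ is recovered from a name $e$ as the unique function such that $\langle i,f(i)\rangle\in U_e$ for all $i$.

To compute a recursor, ask for a finite sequence of names that starts with the name of the initial value, proceeds by applying the name of the step functional, and ends with the output. This relation is in $\Gamma$. At type $0$ such a sequence exists and is correct, since the step function belongs to $S$. Under the last hypothesis, being a name and naming the same object are definable in the expansion, at each type. Induction there verifies all recursors, and also gives full induction in $\C$.
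\end{proof}

In all cases we may thus identify $C_n$ with $A$. A \emph{list} is an element of $C_{n\to(n+1)}$. The following two conditions concern only the types $n+1$ and $n+2$.

\begin{defi}
A computation class is \emph{good} if it satisfies (L) and (C).
\begin{enumerate}
\item[(L)] There are sets $K_v\subseteq C_{n+1}$, for $v\in D$, such that the truth value of $f\in K_v$ is computable from $v$ and $f$. If $v\notin U$, then $K_v=C_{n+1}$. If $v\in U$, then $K_v$ is contained in the range of a list.
\item[(C)] There is a computable partial map that assigns a zero of $Y$ to every $Y\in C_{n+2}$ which has a zero.
\end{enumerate}
\end{defi}
The zero in (C) must depend on $Y$ only, and not on the name of $Y$.

\begin{thm}\label{key}
If $\Gamma$ is good, then $\C$ satisfies $\AC$. It also satisfies $(\mu^2)$ if $n=0$, and $(\exists^3)$ if $n=1$.
\end{thm}
\begin{proof}
By (G1), one can compute whether $Y\in C_{n+1}$ has a zero. Since type $n$ is a retract of type $n+1$, condition (C) yields $\varepsilon\in C_{(n+1)\to n}$ such that $\varepsilon(Y)$ is a zero of $Y$ whenever there is one. This proves the second claim. It also allows us to decide equality at type $n+1$ by a term in $\varepsilon$.

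\medskip

First of all, we approximate each type by the one below it. For a list $\ell$ and $m>n$, we define $\iota^m_\ell:C_{m-1}\to C_m$ and $r^m_\ell:C_m\to C_{m-1}$. Let $\iota^{n+1}_\ell:=\ell$. Let $r^{n+1}_\ell(f)$ be the $a$ with $\ell(a)=f$ that is selected by $\varepsilon$, and $0$ if there is no such $a$. Then put
\[
\iota^{m+1}_\ell(y):=y\circ r^m_\ell,\qquad r^{m+1}_\ell(x):=x\circ\iota^m_\ell.
\]
These maps are given by terms in $\varepsilon$ and $\ell$. We claim that for all $m>n$,
\begin{equation}\label{dense}
(\forall\Phi\in C_{m+1})(\forall y\in C_m)(\exists\ell)\big[\Phi(\iota^m_\ell(r^m_\ell(y)))=\Phi(y)\big].
\end{equation}

To prove this, define $p^m_v:C_m\to C_m$ for every $v\in D$. Let $p^{n+1}_v(f)$ be $f$ if $f\in K_v$, and the zero function otherwise. Put $p^{m+1}_v(x):=x\circ p^m_v$. By (L), a name of $p^m_v$ is computable from $v$, and $p^m_v$ is the identity if $v\notin U$.

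Now let $v\in U$, and let $\ell'$ be a list whose range contains $K_v$. Put $\ell(\langle1,a\rangle):=p^{n+1}_v(\ell'(a))$, and let $\ell$ be the zero function on all other arguments. Then $p^{n+1}_v=\iota^{n+1}_\ell\circ r^{n+1}_\ell$. Since $\iota^{m+1}_\ell(r^{m+1}_\ell(x))=x\circ\iota^m_\ell\circ r^m_\ell$, induction gives $p^m_v=\iota^m_\ell\circ r^m_\ell$ for all $m>n$.

Hence, if \eqref{dense} failed for $\Phi$ and $y$, we would have
\[
v\notin U\ \leftrightarrow\ \Phi(p^m_v(y))=\Phi(y)
\]
for all $v\in D$. The right-hand side defines a set in $\Gamma$, contradicting \eqref{diag}.

\medskip

Secondly, we define $d_m\in C_{(n+1)\to m}$ for $m>n$. Let $d_{n+1}$ be the identity, and put
\[
d_{m+1}(\langle\ell,f\rangle):=\iota^{m+1}_\ell(d_m(f)),
\]
where the pair is coded at type $n+1$. Then every $\Phi\in C_{m+1}$ has the same range as $\Phi\circ d_m$. Indeed, by \eqref{dense} each value of $\Phi$ is a value of some $\Phi\circ\iota^m_\ell$, and for $m>n+1$ the induction hypothesis applies to the latter functional.

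\medskip

Finally, suppose that $\C$ satisfies $(\forall x^\sigma)(\exists y^\tau)A_0(x,y)$. We may assume that $\tau$ is a pure type $m>n$, and that $A_0$ is $\Phi(x,y)=0$ for some $\Phi$ in $\C$. For each $x$, the functional $\lambda f.\Phi(x,d_m(f))$ in $C_{n+2}$ has a zero. Let $f_x$ be the zero given by (C). The map $x\mapsto d_m(f_x)$ is total and computable, so it is a choice functional in $\C$.
\end{proof}

\subsection{Systems based on primitive recursion}\label{pra}
Our first good classes come from recursively saturated models. Recall that every structure in a recursive language has a recursively saturated elementary extension.

Suppose that $\M$ is a reduct of such a saturated structure, which may have further sorts, and let $D=A$. Let $\F$ be a recursive set of formulas of the larger language, with free variables ranging over $A$. We assume that $\F$ contains the arithmetical formulas of $\M$ in such variables, and that it is closed under changes of variables, the connectives, and quantifiers over $A$. In this section, \emph{definable} means definable by a formula in $\F$ with parameters from $A$. We assume further that
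\begin{itemize}
\item every definable function from $N$ to $N$ belongs to $S$;
\item some formula in $\F$ defines a linear order on $A$ in which every nonempty definable set has a least element.
\end{itemize}
For $n=0$, the second assumption follows from the first.

Enumerate the formulas $\varphi_j(a,x,y)$ of $\F$ recursively, for $j\in\omega$. Let $f_{j,a}:A\to N$ be the function defined by $\varphi_j(a,\cdot,\cdot)$ if this formula defines one, and the zero function otherwise.

\begin{lem}\label{sat}
There is a good computation class for which $C_{n+1}$ consists of the functions $f_{j,a}$. Moreover, the map $\rho$ sending $f\in C_{n+1}$ to the lexicographically least $\langle j,a\rangle$ with $f=f_{j,a}$ belongs to $\C$.
\end{lem}
\begin{proof}
Let $\Gamma$ consist of the relations $\bigvee_{j\in\omega}\psi_j(x,c)$, where $(\psi_j)$ is a recursive sequence in $\F$ and $c\in A$. Recursive saturation gives
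\begin{equation}\label{bound}
(\forall a\in A)\bigvee_j\psi_j(a,x,c)\ \leftrightarrow\ \bigvee_J(\forall a\in A)\bigvee_{j\le J}\psi_j(a,x,c).
\end{equation}
This is closure under $\forall$, and the rest of (G1) is clear. These closure operations act effectively on the defining sequences, and $\Gamma$ is closed under effective unions.

Let $\langle\langle i,c\rangle,x\rangle\in U$ say that $i\in\omega$ and that $(x,c)$ satisfies a formula in the $i$-th recursively enumerable subset of $\F$. Then $U\in\Gamma$ and (G2) holds. By \eqref{bound}, a total function from $A$ or $N$ to $N$ with graph in $\Gamma$ needs only finitely many disjuncts, and so is definable. This gives (G3) and the description of $C_{n+1}$.

The value $\rho(f)$ exists, since $\{a:f_{j,a}=f\}$ is definable for each $j$. Both $f=f_{j,a}$ and $f\ne f_{j,a}$ are relations in $\Gamma$ between $a$ and a name of $f$, effectively in $j$. The minimality of $\langle j,a\rangle$ is expressed by finitely many quantifiers over $A$. Taking the union over $j$, we see that $\rho$ is computable.

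For (L), write $U$ as $\bigvee_j\chi_j$. If $\rho(f)=\langle j,a\rangle$, put $f\in K_v$ just in case $v$ satisfies none of $\chi_0,\dots,\chi_j$. This is computable, and it always holds if $v\notin U$. If $v$ satisfies $\chi_J$, then $K_v\subseteq\{f_{j,a}:j<J,\ a\in A\}$, which is contained in the range of a list.

For (C), choose $f_{j,a}$ for the least $\langle j,a\rangle$ such that $Y(f_{j,a})=0$. This pair exists, because for each $j$ the total computable function $a\mapsto Y(f_{j,a})$ is definable. It is computable in the same way as $\rho$, and it depends only on $Y$.
\end{proof}

Since $\rho$ is computable, we also obtain the following test for $n=0$:
\begin{equation}\label{test}
\parbox{0.8\textwidth}{A map $F:C_1\to N$ belongs to $C_2$ if $a\mapsto F(f_{j,a})$ is defined by a formula in $\F$ that can be found effectively from $j$.}
\end{equation}
The same applies to maps with an additional number argument.

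\begin{thm}\label{one}
\leavevmode
\begin{enumerate}
\item $\EPRA+\AC+(\mu^2)$ and $\s{ACA}_0$ prove the same $\Pi^1_2$-sentences.
\item $\EPRA+\AC+(\mu_1)$ and $\FIVE$ prove the same $\Pi^1_3$-sentences.
\item $\EPRA+\AC+(\exists^3)$ and $\ZDC$ prove the same second-order sentences.
\end{enumerate}
\end{thm}
\begin{proof}
Each higher-order system contains the corresponding second-order one. For \s{DC} in the third item, use $(\exists^3)$ and $\AC^{1,1}$ to obtain a functional that chooses the next term. Its finite iterates exist by induction, and comprehension collects them. For the converses, we turn a second-order countermodel into a higher-order one, using Lemma \ref{sat} and Theorem \ref{key}.

\medskip

For the first item, let $\M\models\s{ACA}_0+(\forall Y)\theta(X,Y)$ with $\theta$ arithmetical. We may assume that $(\M,X)$ is recursively saturated. Take $n=0$, and let $\F$ consist of the formulas arithmetical in $X$. Then $X\in C_1\subseteq S$, so $(\forall Y)\theta(X,Y)$ holds in $\C$.

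\medskip

For the second item, let $\M\models\FIVE+(\forall Y)(\exists Z)\theta(X,Y,Z)$. Put $X_0:=X$, and let $X_{l+1}$ be the hyperjump of $X_l$, for $l\in\omega$. We may assume that the expansion by these constants is recursively saturated. Take $n=0$, and let $\F$ consist of the formulas arithmetical in the $X_l$.

From $j$ one finds $l$ such that the family $(f_{j,a})_{a\in N}$ is recursive in $X_l$. The leftmost paths for these functions, where they exist, are then uniformly recursive in $X_{l+1}$, and $X_{l+1}$ decides their existence. By \eqref{test}, the leftmost path operator of $\M$ restricts to an element of $\C$. Hence $\C$ satisfies $(\mu_1)$, and $\Sigma^1_1$-formulas are absolute between $\C$ and $\M$. It follows that $(\forall Y)(\exists Z)\theta(X,Y,Z)$ holds in $\C$.

\medskip

For the third item, start with a countable model of $\ZDC$. Add a linear order of its functions by the usual forcing with coded well-ordered sets of functions, under end-extension. By \s{DC}, any definable sequence of dense classes can be met below any condition, so comprehension holds for formulas that mention the new order. Every nonempty class defined by such a formula has a least element, since its intersection with a condition is coded. Pass to a recursively saturated elementary extension, take $n=1$, and let $\F$ consist of all formulas. Then $C_1=S$, so $\C$ has the same second-order theory as the original model.
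\end{proof}

The same construction yields terms, even in the presence of arbitrary parameters of type two.

\begin{thm}[Term extraction]\label{term}
Let $\theta(F^2,g^1)$ be arithmetical, with no other free variables. Suppose that $\EPRA+\AC+(\mu^2)$ proves $(\forall F)(\exists g)\theta(F,g)$. Then there is a closed term $t$ such that $\EPRA$ proves $(\forall F)\theta(F,t(\mu,F))$ for every $\mu$ as in $(\mu^2)$.
\end{thm}
\begin{proof}
Suppose that there is no such term. With $\mu$, finitely many candidate terms can be merged by a definition by cases. By compactness, there is a recursively saturated model of $\EPRA$ with elements $\mu$ and $F$, where $\mu$ is as in $(\mu^2)$ and $\neg\theta(F,t(\mu,F))$ holds for all closed $t$. Since $\mu$ can search for a number, we also have $\neg\theta(F,t(\mu,F,a))$ for all closed $t$ and all $a\in N$.

Take $n=0$, and let $\F$ consist of the arithmetical formulas with the constants $\mu$ and $F$ and with free number variables only. Each $f_{j,a}$ has the form $t_j(\mu,F,a)$, with $t_j$ found effectively from $j$. By \eqref{test}, the restriction $F'$ of $F$ to $C_1$ is in $C_2$.

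Consider the logical relation between $\C$ and the given model that is equality at type $0$. It relates each constant of $\EPRA$ to itself, each $g\in C_1$ to itself, and $F'$ to $F$. Hence $\theta(F',g)$ holds in $\C$ just in case $\theta(F,g)$ holds in the given model. Thus $\C$ satisfies $(\forall g)\neg\theta(F',g)$, contrary to Theorem \ref{key}.
\end{proof}

\begin{rem}\label{sharp}
Type two cannot be replaced by type three in Theorem \ref{term}. By (\s{E}), for all $\Phi^3$ and $Y^2$ there is $f$ such that $\Phi(Y)\ne\Phi(\lambda g.1)\to Y(f)\ne1$. Suppose that a term in $\mu,\Phi,Y$ provably yields $f$. Interpret it in the full type structure, with $\Phi$ deciding whether $Y=\lambda g.1$. Then \s{ZF} would prove that there is a choice function for the nonempty sets of reals, which it does not.
\end{rem}

For completeness, we add the classical case without $(\mu^2)$ (compare \cite[\S2.6]{Tr}).

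\begin{lem}\label{rca}
$\EPRA+\AC$ is $\Pi^1_2$-conservative over $\s{RCA}_0$.
\end{lem}
\begin{proof}
Let $X$ be a set in a model of $\s{RCA}_0$, and build $\C$ from the relations on $N$ that are $\Sigma^0_1$ in $X$. This class is closed under bounded universal quantifiers, which suffices for the proof that $\C\models\EPRA$. The set $C_1$ consists of the functions recursive in $X$.

Let $p^1_v(f)(i)$ be $f(i)$ if $v$ has not entered $U$ by step $i$, and $0$ otherwise. This is the identity if $v\notin U$. If $v$ enters at step $k$, then $p^1_v=\iota^1_k\circ r^1_k$, where $r^1_k(f)=\overline{f}k$ and $\iota^1_k$ pads a sequence with zeros. The proof of \eqref{dense} now applies with numbers $k$ in place of lists. Put $d_0(i):=i$ and $d_{m+1}(\langle k,i\rangle):=\iota^{m+1}_k(d_m(i))$. As before, each $\Phi\in C_{m+1}$ has the same range as $\Phi\circ d_m$. Searching for the least suitable number gives $\AC$.
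\end{proof}

\subsection{Systems based on Peano arithmetic}\label{pa}
The structures of Section \ref{pra} need not contain the higher recursors. For these we use forcing, which also lets us keep all functions of the given model. Well-foundedness is too complex to be part of a forcing condition in $\DC1$. We therefore obtain (C) from a generic table of choices, instead of from a well-order.

\begin{lem}\label{gen}
Let $k\in\{1,2\}$ and let $\M$ be a countable model of $\DC{k}$. For $n=0$ and $D=S$, there is a good computation class that contains all $\Sigma^1_k$-relations. Its set $U$ is definable in an expansion of $\M$ with full induction.
\end{lem}
\begin{proof}
A \emph{condition} $q\in S$ codes a countable set $E_q\subseteq S$, a linear order $<_q$ of $E_q$, and labels on some elements of $E_q$. The label of $f$ is a pair $(Z_f,w_f)$ with $w_f\in Z_f\subseteq\{g:g<_qf\}$. We require
\begin{equation}\label{anti}
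Z_f\ne Z_{f'}\cap\{g:g<_qf\}\quad\text{whenever $f<_qf'$ are both labelled.}
\end{equation}
A condition $p$ \emph{extends} $q$ if $(E_q,<_q)$ is an initial segment of $(E_p,<_p)$, and each element of $E_q$ has the same label, or none, in both. These notions are arithmetical. The union of a coded sequence of successive extensions is a condition.

Let $G$ be a filter that meets all dense classes definable in $\M$ with parameters. Any coded set of functions can be added on top of a condition, so it is contained in $E_q$ for some $q\in G$. Thus $G$ determines a labelled linear order $<$ of $S$.

As usual, forcing for $(\M,G)$ is definable in $\M$, and what is true is forced. The expansion satisfies full induction. Indeed, below a condition forcing $(\exists i)\neg\varphi(i)$, take the least $i$ such that some extension forces $\neg\varphi(i)$. That extension forces $i$ to be the least counterexample.

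\medskip

First of all, we define $\Gamma$. It consists of the relations $R(x)\equiv(\exists q\in G)\theta(x,q)$, where $\theta$ is $\Sigma^1_k$ with parameters. Say that $p$ \emph{verifies} $R(x)$ if $p$ extends some $q$ with $\theta(x,q)$. This is a $\Sigma^1_k$-statement, and $R(x)$ holds just in case some $p\in G$ verifies it. Closure under $\wedge$, $\vee$, and $\exists$ follows.

Suppose that $p_0\in G$ forces $(\forall i\in N)R(i,x)$. For each $i$, the conditions verifying $R(i,x)$ are dense below $p_0$. Using $\DC{k}$ and taking unions, we find that the conditions verifying $R(i,x)$ for all $i$ at once are dense below $p_0$. So one of them is in $G$. The latter property is $\Sigma^1_k$ by $\Sigma^1_k$-choice, which completes (G1).

In particular, if $R$ is the graph of a total function from $N$ to $N$, then one $p\in G$ verifies all its values. The function is then $\Delta^1_k$ in $p$, which gives (G3). For (G2), let
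\[
v\in U\ \leftrightarrow\ (\exists q\in G)(\exists h)\upsilon(v,q,h),
\]
where $(\exists h)\upsilon(\langle e,x\rangle,q,h)$ is a universal $\Sigma^1_k$-formula and $e$ codes an index and a parameter. Here $\upsilon$ is arithmetical if $k=1$, and $\Pi^1_1$ if $k=2$.

\medskip

Secondly, we prove (L). The complement of $G$ is in $\Gamma$. Indeed, a condition $q$ is outside $G$ just in case some $p\in G$ has $E_q\subseteq E_p$ but does not extend $q$. Call $\langle q,h\rangle$ a \emph{witness} for $v$ if $q\in G$ and $\upsilon(v,q,h)$. This relation and its complement are in $\Gamma$. Put
\[
K_v:=\{f:\text{no $g\le f$ is a witness for $v$}\}.
\]
To decide whether $f\in K_v$, take $p\in G$ with $f\in E_p$ and quantify over the countable set $E_p$. If $v\notin U$, then $K_v=S$. If $v\in U$, then some witness lies in $E_p$ for some $p\in G$, and $K_v\subseteq E_p$.

\medskip

Finally, we prove (C). Say that a labelled $f$ \emph{fits} $Y\in C_2$ if
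\[
Z_f=\{g<f:Y(g)=0\}.
\]
By \eqref{anti}, at most one $f$ fits $Y$, and then $w_f$ is a zero of $Y$. Fitting is a relation in $\Gamma$ between $f$ and a name of $Y$. It remains to show that some $f$ fits $Y$ whenever $Y$ has a zero $w$.

Let $R\in\Gamma$ be the graph of $Y$ on $S$. Choose $p_0\in G$ forcing that $R$ is the graph of a total function and that $R(w,0)$. For each $g$, the conditions verifying some $R(g,i)$ are dense below $p_0$. No extension of $p_0$ verifies two values for the same $g$.

Let $p$ extend $p_0$. By $\DC{k}$, we build a sequence of successive extensions $p_j$ of $p$, the first of which contains $w$. We dovetail so that for every $j$ and every $g\in E_{p_j}$, some later condition verifies a value for $g$. The union $q$ then verifies a value for every $g\in E_q$. Hence
\[
Z:=\{g\in E_q:q\text{ verifies }R(g,0)\}
\]
is coded in $\M$ by $\Delta^1_k$-comprehension, and $w\in Z$.

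If some labelled $f\in E_q$ has $Z_f=Z\cap\{g:g<_qf\}$, then $q$ forces that $f$ fits. Otherwise, put a new function $f$ on top of $E_q$, with label $(Z,w)$. The result satisfies \eqref{anti} and forces that $f$ fits. As $p$ was arbitrary, $G$ contains a condition of one of these two kinds.
\end{proof}

\begin{thm}\label{two}
The second-order theorems of $\EPA+\AC+(\mu^2)$ are exactly those of $\DC1$. The second-order theorems of $\EPA+\AC+(\mu_1)$ are exactly those of $\DC2$.
\end{thm}
\begin{proof}
With $\mu$, respectively $\mu_1$, the matrix of a $\Sigma^1_1$-formula, respectively $\Sigma^1_2$-formula, becomes quantifier-free. Dependent choice follows by applying $\AC^{1,1}$ and iterating with the recursor of type $1$.

Conversely, let $\M$ be a countable model of $\DC{k}$. By Lemmas \ref{basic} and \ref{gen} and Theorem \ref{key}, there is a model $\C$ of $\EPA+\AC+(\mu^2)$ with second-order part $\M$. If $k=2$, then the operator giving the leftmost path, or $0$ if there is no path, is total and has a $\Sigma^1_2$-graph. Hence it belongs to $\C$.
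\end{proof}

\section{Reverse Mathematics and Nonstandard Analysis}\label{nsa}
We now show that $\B$ can serve as the base theory sought in \cite{BS}. We use $\PF$ also in its dual form: a parameter-free internal formula that has a witness has a standard witness.

\subsection{Transfer for all sentences}\label{ft}
First of all, we identify the internal content of \s{FT}.

\begin{thm}\label{full}
Over $\B_0$, the schemas \s{FT} and $\AC$ are equivalent. In particular, $\B$ proves standard extensionality $(\s{E})^{\st}$ at all types.
\end{thm}
\begin{proof}
The system $\B_0$ proves $\AC^{\st}$. Indeed, $\HAC$ gives a standard functional producing finitely many candidates, and a term selects the first that satisfies the quantifier-free matrix. Hence \s{FT} implies $\AC$.

Conversely, assume $\AC$. We use Shoenfield's normal form. By induction on an internal formula $\varphi$, built with $\neg,\vee,\forall$, we find a quantifier-free $A_0$ such that
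\[
\varphi\leftrightarrow(\forall x)(\exists y)A_0\qquad\text{and}\qquad\varphi^{\st}\leftrightarrow(\forall^{\st}x)(\exists^{\st}y)A_0,
\]
the latter for standard values of the free variables. Only negation needs more than logic. There, $\AC$ shows that $\neg(\forall x)(\exists y)A_0(x,y)$ is equivalent to $(\forall Y)(\exists x)\neg A_0(x,Y(x))$, and $\AC^{\st}$ gives the relativised equivalence.

Now let $\varphi$ be a sentence. If $\varphi$ holds, then $(\exists Y)(\forall x)A_0(x,Y(x))$. By $\PF$ there is a standard such $Y$, and $\varphi^{\st}$ follows. If $\varphi^{\st}$ holds, then $(\forall^{\st}x)(\exists y)A_0$, and $\PF$ gives $\varphi$.
\end{proof}
The equivalences $\s{WKL}\leftrightarrow\s{WKL}^{\st}$ and $\s{ATR}\leftrightarrow\s{ATR}^{\st}$ from \cite{BS} are two instances.

\subsection{Equivalences between internal and external statements}
Secondly, we treat statements that mix standard and unrestricted quantifiers.

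\begin{thm}\label{rev}
Let $\varphi(x,y)$ be $(\forall z)A_0(x,y,z)$, where $A_0$ is internal and quantifier-free, with no other free variables. Then $\B$ proves
\[
(\forall^{\st}x)(\exists^{\st}y)\varphi(x,y)\ \leftrightarrow\ (\exists Y)(\forall x)(\exists y\in Y(x))\varphi(x,y).
\]
Over $\B+(\mu^2)$, the formula $A_0$ may be arithmetical.
\end{thm}
\begin{proof}
If the right-hand side holds, then $\PF$ gives a standard $Y$. The left-hand side follows, as the entries of a standard sequence are standard.

Suppose that the right-hand side fails. Using $\AC$ to collect the counterexamples $z$, we obtain
\[
(\forall Y)(\exists x,Z)(\forall i<|Y(x)|)\neg A_0(x,Y(x)_i,Z(i)).
\]
The matrix is equivalent to a quantifier-free formula. So $\AC$ yields a functional $X$ such that, for all $Y$, no $y\in Y(X(Y))$ satisfies $\varphi(X(Y),y)$. By $\PF$ we may take $X$ standard. If the left-hand side held, then $\HAC$ would give a standard $Y$ that works for all standard $x$. Taking $x=X(Y)$ gives a contradiction.

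With $(\mu^2)$, the schema $\AC$ extends to arithmetical matrices, and the same proof applies.
\end{proof}

We apply this to the principles studied in \cite{BS}. Write $2^{\mathbb N}$ for the set of binary $f^1$.
\begin{itemize}
\item $\TA$: a standard $f^1$ with a zero has a standard zero.
\item $\TB$: a standard $f^1$ with a path has a standard path.
\item \s{SOT}: a standard $Y^2$ with a zero has a standard zero.
\item \s{WT}: as \s{SOT}, for zeros in $2^{\mathbb N}$.
\item \s{STP}: each $f\in2^{\mathbb N}$ agrees at all standard arguments with a standard $g\in2^{\mathbb N}$.
\item \s{NUC}: a standard $Y^2$ has the same value at any $f,g\in2^{\mathbb N}$ that agree at all standard arguments.
\end{itemize}
On the internal side, $(\kappa^3)$ asserts that some functional selects a zero in $2^{\mathbb N}$ of each $Y^2$ that has one. The axiom \s{MUC} asserts that some functional gives a modulus of uniform continuity on $2^{\mathbb N}$ for each $Y^2$. The axiom $\s{HBU}_c$ says that for each $G^2$, finitely many of the neighbourhoods $[\overline{g}G(g)]$, with $g\in2^{\mathbb N}$, cover $2^{\mathbb N}$. Finally, $(\Theta)$ says that some functional produces such a finite sequence from $G$.

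\begin{cor}\label{list}
The system $\B$ proves
\begin{gather*}
\TA\leftrightarrow(\mu^2),\qquad\TB\leftrightarrow(\mu_1),\qquad\s{SOT}\leftrightarrow(\exists^3),\\
\s{WT}\leftrightarrow(\kappa^3),\qquad\s{NUC}\leftrightarrow\s{MUC},\qquad\s{STP}\leftrightarrow(\Theta)\leftrightarrow\s{HBU}_c.
\end{gather*}
\end{cor}
\begin{proof}
Each of $\TA$, \s{SOT}, and \s{WT} has the form
\[
(\forall^{\st}x)(\exists^{\st}y)(\forall z)(x(z)=0\to x(y)=0),
\]
where for \s{WT} we truncate $y$ and $z$ to binary sequences. Apply Theorem \ref{rev} and search the finite sequence for a zero. For \s{SOT}, note that $\AC$ turns a functional deciding the existence of a zero into one selecting a zero.

Both $\TB$ and $(\mu_1)$ imply $(\mu^2)$. To see this, apply them to the function that sends the empty sequence to $0$ and any other $\sigma$ to $f(\sigma(0))$, and use the first equivalence. We may therefore use the arithmetical case of Theorem \ref{rev}, and select a path from the finite sequence by means of $\mu$.

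By \s{I}, the axiom \s{NUC} is equivalent to
\[
(\forall^{\st}Y)(\exists^{\st}m)(\forall f,g\in2^{\mathbb N})(\overline{f}m=\overline{g}m\to Y(f)=Y(g)).
\]
Apply Theorem \ref{rev} and take the maximum of the finite sequence.

By \cite[\S2.2]{NSS}, \s{STP} is equivalent over a subsystem of $\B_0$ to the statement that each standard $G$ has a standard finite subcover as in $\s{HBU}_c$. Being such a subcover is decided by inspecting finitely many strings. Hence Theorem \ref{rev} gives $\s{STP}\leftrightarrow(\Theta)$, and $\AC$ gives $(\Theta)\leftrightarrow\s{HBU}_c$.
\end{proof}

In \cite{BS}, the first three equivalences are proved with $(\kappa^3)$ in the base theory, and $\s{STP}\leftrightarrow(\Theta)$ with the Suslin functional. The authors ask whether $(\kappa^3)$ can be weakened, and which system proves $\s{WT}\leftrightarrow(\kappa^3)$. Corollary \ref{list} answers both questions. They also ask for a base theory over which $(\mu^2)$, $(\mu_1)$, and $(\exists^3)$ do not collapse, as they do over $(\kappa^3)$. We show next that $\B$ is one.

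\subsection{The strength of Transfer}
Thirdly, we combine the above with Section \ref{main}. All systems in the next theorem prove \s{FT} and standard extensionality.

\begin{thm}\label{strength}
\leavevmode
\begin{enumerate}
\item $\B$ is $\Pi^1_2$-conservative over $\s{RCA}_0$.
\item $\B+\TA$ is $\Pi^1_2$-conservative over $\s{ACA}_0$.
\item $\B+\TB$ is $\Pi^1_3$-conservative over $\FIVE$.
\item The second-order theorems of $\B+\s{SOT}$, $\B^++\TA$, and $\B^++\TB$ are exactly those of $\ZDC$, $\DC1$, and $\DC2$, respectively.
\item $\B+\TB$ does not prove \s{STP}.
\end{enumerate}
In particular, none of the implications $\s{SOT}\to\TB\to\TA$ reverses over $\B$.
\end{thm}
\begin{proof}
Corollary \ref{list} replaces each fragment of \emph{Transfer} by an internal sentence, and Theorem \ref{bs} then removes the external axioms. The first four items follow from Lemma \ref{rca} and Theorems \ref{one} and \ref{two}. The last sentence follows since $\ZDC$ proves the consistency of $\FIVE$, which proves that of $\s{ACA}_0$.

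For the fifth item, it suffices to refute $\s{HBU}_c$ in a model of $\EPRA+\AC+(\mu_1)$. The model in the proof of Theorem \ref{one}(2) contains the injection $\rho:C_1\to N$ from Lemma \ref{sat}. Put $G(g):=\rho(g)+2$. Finitely many distinct neighbourhoods $[\overline{g}G(g)]$ have total measure at most $1/2$, so they do not cover $2^{\mathbb N}$.
\end{proof}

Both $\PF$ and standard extensionality are obstacles to term extraction in \cite{BS}. For inputs of type at most two, access to $\mu$ overcomes both.

\begin{cor}
Let $\theta$ be as in Theorem \ref{term}, and suppose that $\B+\TA$ proves $(\forall^{\st}F^2)(\exists^{\st}g^1)\theta(F,g)$. Then there is a closed term $t$ such that $\EPRA$ proves $(\forall F)\theta(F,t(\mu,F))$ for every $\mu$ as in $(\mu^2)$.
\end{cor}
\begin{proof}
By $\PF$ we obtain $(\forall F)(\exists g)\theta(F,g)$. Now apply Corollary \ref{list} and Theorems \ref{bs} and \ref{term}.
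\end{proof}

\begin{rem}[On the limits of these results]
By Theorem \ref{full}, \s{FT} has the internal consequence $\AC$, so conservation can only be expected for restricted classes of sentences. The class $\Pi^1_2$ in Theorems \ref{one}(1) and \ref{strength}(2) cannot be replaced by $\Pi^1_3$, since these systems prove $\Sigma^1_1$-choice and $\s{ACA}_0$ does not. We have not determined their full second-order theory. Is it exactly $\Sigma^1_1\s{-AC}_0$? The forcing in Section \ref{pa} does not settle this, because it uses dependent choice.
\end{rem}

\begin{thebibliography}{99}
\bibitem{Av} J. Avigad, \emph{Weak theories of nonstandard arithmetic and analysis}, Reverse Mathematics 2001, Lect. Notes Log. 21, 2005, 19--46.
\bibitem{AF} J. Avigad and S. Feferman, \emph{G\"odel's functional (``Dialectica'') interpretation}, Handbook of Proof Theory, 1998, 337--405.
\bibitem{BaS} J. Barwise and J. Schlipf, \emph{On recursively saturated models of arithmetic}, Model Theory and Algebra, Lecture Notes in Math. 498, 1975, 42--55.
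\bibitem{BBS} B. van den Berg, E. Briseid, and P. Safarik, \emph{A functional interpretation for nonstandard arithmetic}, Ann. Pure Appl. Logic 163 (2012), 1962--1994.
\bibitem{BS} B. van den Berg and S. Sanders, \emph{Reverse Mathematics and parameter-free Transfer}, Ann. Pure Appl. Logic 170 (2019), 273--296.
\bibitem{Fe} S. Feferman, \emph{Theories of finite type related to mathematical practice}, Handbook of Mathematical Logic, 1977, 913--971.
\bibitem{Gr} T. Grilliot, \emph{On effectively discontinuous type-2 objects}, J. Symbolic Logic 36 (1971), 245--248.
\bibitem{Ha} J. Hartley, \emph{The countably based functionals}, J. Symbolic Logic 48 (1983), 458--474.
\bibitem{Hu} J. Hunter, \emph{Higher-order reverse topology}, PhD thesis, University of Wisconsin--Madison, 2008.
\bibitem{KoH} U. Kohlenbach, \emph{Higher order reverse mathematics}, Reverse Mathematics 2001, Lect. Notes Log. 21, 2005, 281--295.
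\bibitem{Ko} U. Kohlenbach, \emph{Applied Proof Theory}, Springer, 2008.
\bibitem{KLS} G. Kreisel, D. Lacombe, and J. Shoenfield, \emph{Partial recursive functionals and effective operations}, Constructivity in Mathematics, 1959, 290--297.
\bibitem{LN} J. Longley and D. Normann, \emph{Higher-Order Computability}, Springer, 2015.
\bibitem{Lu} H. Luckhardt, \emph{Extensional G\"odel Functional Interpretation}, Lecture Notes in Math. 306, 1973.
\bibitem{Ne} E. Nelson, \emph{Internal set theory: a new approach to nonstandard analysis}, Bull. Amer. Math. Soc. 83 (1977), 1165--1198.
\bibitem{NSS} D. Normann and S. Sanders, \emph{The strength of compactness in Computability Theory and Nonstandard Analysis}, Ann. Pure Appl. Logic 170 (2019); arXiv:1801.08172.
\bibitem{NSU} D. Normann and S. Sanders, \emph{On the uncountability of $\mathbb{R}$}, J. Symbolic Logic 87 (2022), 1474--1521.
\bibitem{NSC} D. Normann and S. Sanders, \emph{The uncountability of the reals and the Axiom of Choice}, arXiv:2602.05558 (2026).
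\bibitem{SY} N. Sakamoto and T. Yamazaki, \emph{Uniform versions of some axioms of second order arithmetic}, Math. Log. Q. 50 (2004), 587--593.
\bibitem{Si} S. Simpson, \emph{Subsystems of Second Order Arithmetic}, 2nd ed., Cambridge University Press, 2009.
\bibitem{Tr} A. Troelstra (ed.), \emph{Metamathematical Investigation of Intuitionistic Arithmetic and Analysis}, Lecture Notes in Math. 344, 1973.
\end{thebibliography}
\end{document}
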